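\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pexp}{\mathrm{P}\exp}
\begin{document}

\title[Closed String Couplings in Matrix Theory]
{Closed String Couplings in Matrix Theory\\ and Their Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy-momentum tensor of Matrix Theory belongs to a tower of operators defined by disk amplitudes with one closed string. We compute the DKPS limit of these operators for physical states at every mass level, and we show that the tower is complete at finite $\alpha'$. Up to longer terms, every single-trace operator of length $n$ in the bosonic matrices is the coupling of a finite superposition of on-shell closed strings of mass at most $2n/\sqrt{\alpha'}$. A mass growing linearly with $n$ is also necessary. The results extend to D$p$-branes and to the bosonic string.
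\end{abstract}

\maketitle

\section{Introduction}

A weak closed string background deforms the action of $N$ D-branes by a gauge invariant operator. For the graviton, this operator is the energy-momentum tensor of Matrix Theory \cite{BFSS,IKKT}. It was first inferred from one-loop amplitudes \cite{KT,TvR}. Okawa and Ooguri \cite{OO} then derived it, with all its multipole moments, from disk amplitudes in the DKPS limit \cite{DKPS}. Other supergravity couplings were studied in \cite{Kitazawa,KN}, and massive states were discussed briefly in \cite{OO1}. Dhar and Kitazawa \cite{DK} proposed that the modes of the bosonic closed string couple, in the zero-slope limit, to the harmonics of a curved Wilson line. Murakami and Nakatsu \cite{MN} established this correspondence.

These works start from a closed string state and produce an operator. One can ask conversely whether every operator arises in this way, and which masses are needed for a given one. The harmonic expansion does not settle this, because a physical state has only transverse oscillators and an on-shell momentum. The closest answer we know is due to Moeller and Sachs \cite{MS}, who identify the closed string cohomology with the cyclic cohomology of cubic bosonic open string field theory. Their statement concerns the full string field and does not relate matrix operators to mass levels.

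In this paper we answer both questions. For D-instantons in type IIB string theory the results are as follows.
\begin{enumerate}
\item[(A)] At every mass level, the DKPS couplings of physical states with bosonic excitations are generated by a Wilson loop along a \emph{null} curve, equation (\ref{DKPS}).
\item[(B)] Let $\mathcal O$ be any linear combination of the traces $\tr(Y^{I_1}\cdots Y^{I_m})$ with $0\le m\le n$. At finite $\alpha'$, there is a finite superposition of physical NS-NS states of mass
\begin{equation}\label{upper}
M\le \frac{2n}{\sqrt{\alpha'}}
\end{equation}
whose disk coupling is $\mathcal O+O(Y^{n+1})$ for every $N$.
\item[(C)] If (B) holds with some bound $M_n$ in place of (\ref{upper}), then
\begin{equation}\label{lower}
M_n\ge\left(\frac{\ln 10}{\pi\sqrt{10}}-o(1)\right)\frac{n}{\sqrt{\alpha'}},
\qquad \frac{\ln 10}{\pi\sqrt{10}}\approx 0.23 .
\end{equation}
\end{enumerate}
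Thus every single-trace deformation of the bosonic action comes, to any given order, from an on-shell closed string background. The growth of the required mass is determined up to a constant factor. We work on the disk, to first order in the closed string field, with the fermionic matrices set to zero. We do not evaluate the $\alpha'$ corrections to individual couplings. We only need to control their form.

Several ingredients are known. The amplitude is a matrix element of a chiral loop operator of the kind studied in \cite{BG}. Its classical limit generates the Pohlmeyer charges \cite{PR}, which Schreiber related to DDF operators and to boundary states \cite{Schreiber}. The linear independence of iterated integrals over arbitrary curves goes back to Chen \cite{Chen}. The new steps are to show that harmonics up to level $n^2$ suffice for null curves, and to pass from this to the exact amplitudes of physical states.

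Section 2 reduces the amplitudes to transverse oscillators and proves (A). Section 3 proves (B) and (C), using a lemma established in the Appendix. Section 4 treats D$p$-branes, including the D0-brane quantum mechanics, and Section 5 treats the bosonic string.

\bigskip

We use the following notation. The scalars $Y^I$ are $N\times N$ matrices, and the \emph{length} of a trace is its number of factors. We set $\alpha'=2$ except in the mass formulas. Light-cone components are defined by
\begin{equation}
a\cdot b=a^ib^i-a^+b^--a^-b^+ ,
\end{equation}
and ``transverse'' refers to the eight directions $i$. The chiral oscillators obey $[\alpha^I_m,\alpha^J_n]=m\eta^{IJ}\delta_{m+n}$ and $\{\psi^I_r,\psi^J_s\}=\eta^{IJ}\delta_{r+s}$, with $r,s$ half-integer. The zero mode is the momentum, $\alpha_0^I=k^I$, and we write $t=k^+$.

\section{Closed string couplings of Matrix Theory}

Place the closed string at the center of the disk in the $(-1,-1)$-picture, and let $\tau\in[0,1]$ run around the boundary. The ghost correlator is the same for all states and will be dropped. The Dirichlet condition identifies $\tilde\alpha_{-m}$ with $\alpha_m$, and similarly for the fermions. A physical NS-NS state then becomes a pair of physical states $\langle\Psi|$ and $|\Psi'\rangle$ of one chiral Fock space, with the same level and momentum. Its coupling, summed over the number of open strings, is $\langle\Psi|W|\Psi'\rangle$, where
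\begin{equation}\label{W}
W=\tr\Pexp\left(i\int_0^1d\tau\,\Bigl[Y\cdot\alpha(\tau)+c\,[Y_I,Y_J]\,\psi^I(\tau)\psi^J(\tau)\Bigr]\right).
\end{equation}
Here $\alpha(\tau)=\sum_m\alpha_me^{-2\pi im\tau}$ and $\psi(\tau)=\sum_r\psi_re^{-2\pi ir\tau}$. The value of the nonzero constant $c$ will not matter. This is the amplitude of \cite{OO} before any limit is taken.

The operator $W$ is defined by Wick's theorem. Boundary insertions are contracted with the boundary propagators of the disk, and the remaining fields are normal ordered. We regulate the contractions with a rotation invariant cutoff and add local counterterms. By power counting, these are multiples of $1$, $\alpha^I(\tau)$ and $\psi^I\psi^J(\tau)$, with coefficients of length at least two.

Let $W_n$ be the part of $W$ of length $n$. It preserves the level by rotation invariance, and it has the form
\begin{equation}\label{tri}
\begin{split}
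W_n={}&i^n\int_{\tau_1<\cdots<\tau_n}d^n\tau\;
\tr\,{:}\,Y\cdot\alpha(\tau_1)\cdots Y\cdot\alpha(\tau_n)\,{:}\\
&+\text{normal ordered terms with fewer than $n$ factors of $\alpha$}.
\end{split}
\end{equation}
Zero modes count as factors. Indeed, a bosonic contraction removes two factors of $\alpha$, a fermionic vertex has length two and contains none, and a counterterm has length at least two and contains at most one. Our results use only level preservation and (\ref{tri}), so they hold in any such renormalization scheme.

We next impose the physical state conditions. Let $\mathcal K$ be the space generated by the transverse creation operators together with $\alpha^+_{-m}$ and $\psi^+_{-r}$. Let $\mathcal N\subset\mathcal K$ be spanned by the states containing at least one $+$ oscillator. The positive modes of $\alpha^+$ and $\psi^+$ annihilate $\mathcal K$, and $\mathcal N$ is orthogonal to $\mathcal K$.

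We use the DDF construction \cite{DDF,GSW} in the following form. For $t\ne0$, any $k^i$, and any transverse Fock state $v$ of definite level, there is a physical state $\Psi_v\in\mathcal K$ with
\begin{equation}\label{shell}
\Psi_v\equiv v \pmod{\mathcal N},\qquad k^-=\frac{L_0^\perp-\frac12}{t}.
\end{equation}
Here $L^\perp_n$ and $G^\perp_r$ are the transverse super-Virasoro generators. For $n,r>0$, the conditions $L_n\Psi_v=G_r\Psi_v=0$ read
\begin{equation}\label{con}
\begin{split}
t\,\alpha^-_n\Psi_v&=\Bigl[L_n^\perp-\sum_{l>0}\alpha^+_{-l}\alpha^-_{n+l}
-\sum_{s>0}\bigl(s+\tfrac n2\bigr)\psi^+_{-s}\psi^-_{n+s}\Bigr]\Psi_v,\\
t\,\psi^-_r\Psi_v&=\Bigl[G_r^\perp-\sum_{l>0}\alpha^+_{-l}\psi^-_{r+l}
-\sum_{s>0}\psi^+_{-s}\alpha^-_{r+s}\Bigr]\Psi_v .
\end{split}
\end{equation}

Assign \emph{weight} one to $t$, $k^i$ and each $\alpha^i_m$, and weight zero to the fermions. Then $L_n^\perp/t$ has weight at most one and $G_r^\perp/t$ has weight zero. Normal ordering a product does not raise the weight, and each bosonic contraction lowers it by two.

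Let $D$ be a product of positive modes of $\alpha^-$ and $\psi^-$, containing $q$ factors of $\alpha^-$. We claim that
\begin{equation}\label{red}
D\Psi_v\equiv R_D\,v\pmod{\mathcal N},
\end{equation}
where $R_D$ is a transverse operator of weight at most $q$, independent of $v$. If $D$ has no fermions, then $R_D$ is the corresponding product of the $L^\perp_n/t$, up to terms of lower weight.

To see this, we use induction on the number of factors and apply $D$ to (\ref{con}). The transverse generators commute with $D$ up to a sign and preserve $\mathcal N$. In the other terms, move the $+$ oscillator to the left. If it reaches the left end, the resulting state lies in $\mathcal N$. Otherwise it is contracted with a factor of $D$, leaving a shorter product to which the induction applies. That product contains at most $q$ factors of $\alpha^-$ in the first equation, and at most $q+1$ in the second. After division by $t$, these terms have weight at most $q-1$ and $q$ respectively. This proves the claim for $D\alpha_n^-$ and $D\psi_r^-$.

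Now take a normal ordered monomial between $\langle\Psi_u|$ and $|\Psi_v\rangle$. It contributes nothing if it contains a nonzero mode of $\alpha^+$ or $\psi^+$. Its $-$ oscillators are removed by (\ref{red}) and its transpose, and $\alpha_0^-$ is removed by (\ref{shell}). What remains is a transverse operator whose weight is at most the original number of factors of $\alpha$. For a bosonic monomial, the part of maximal weight is found by replacing $\alpha^I(\tau)$ inside the normal ordering by
\begin{equation}\label{null}
(Q^+,Q^i,Q^-)=\Bigl(t,\;x^i(\tau),\;\frac{x(\tau)^2}{2t}\Bigr),
\qquad x^i(\tau)=\sum_m\alpha_m^ie^{-2\pi im\tau}.
\end{equation}
The vector $Q(\tau)$ is null.

It is enough for our purposes to take $u$ and $v$ to be $\psi^1_{-1/2}|0\rangle$ times bosonic states of level $\ell$. These states survive the GSO projection and have $M^2=4\ell/\alpha'$. Taking the expectation value in the fermionic state leaves an operator on the transverse bosonic Fock space,
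\begin{equation}\label{hatW}
\widehat W=\sum_\mu\mathcal O_\mu(t,k^i)\,\mu .
\end{equation}
The sum runs over normal ordered monomials $\mu$ in the nonzero modes. The level $\ell(\mu)$ is the sum of the positive mode numbers in $\mu$, which equals minus the sum of the negative ones.

The matrix element of $\widehat W$ between two basis states is a nonzero multiple of one $\mathcal O_\mu$, plus terms of lower level in which shared oscillators are spectators. Inverting this triangular system, we find that \emph{each $\mathcal O_\mu$ is a finite linear combination of couplings of physical states with $\ell\le\ell(\mu)$.} If the two states share no oscillator, their coupling is itself a multiple of $\mathcal O_\mu$.

Let $\mu$ have $q$ oscillators. At each length, $\mathcal O_\mu$ is a polynomial in $t$, $t^{-1}$ and $k^i$. Equations (\ref{tri}) and (\ref{null}) give its part of length $n$ at finite $\alpha'$:
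\begin{equation}\label{exact}
\mathcal O_{\mu,n}=[\mu]\;i^n\!\int_{\tau_1<\cdots<\tau_n}\!d^n\tau\,
\tr\bigl(Y\cdot Q(\tau_1)\cdots Y\cdot Q(\tau_n)\bigr)+\cdots .
\end{equation}
The symbol $[\mu]$ extracts the coefficient of $\mu$, with the $\alpha_m^i$ treated as commuting variables. The displayed term is homogeneous of degree $n-q$ in $(t,k^i)$, and the omitted terms have lower degree.

In our units the DKPS limit is $Y\sim\epsilon$ and $t,k^i\sim\epsilon^{-1}$ with $\epsilon\to0$. The displayed term is then of order $\epsilon^q$ for every $n$. Hence, order by order in the number of open strings,
\begin{equation}\label{DKPS}
\mathcal O_\mu=[\mu]\;\tr\Pexp\left(i\int_0^1d\tau\;Y\cdot Q(\tau)\right)+O(\epsilon^{q+1}).
\end{equation}
This is (A).

For example, take $\mu=\alpha^i_{-m}\alpha^j_m$. The leading term of $\mathcal O_\mu$ is
\begin{equation}\label{two}
-\int_0^1d\tau\,e^{2\pi im\tau}\tr\bigl(Y^je^{i\tau k\cdot Y}Y^ie^{i(1-\tau)k\cdot Y}\bigr)
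-\frac it\,\delta^{ij}\tr\bigl(Y^+e^{ik\cdot Y}\bigr)
\end{equation}
in the frame $k^i=0$, where $k\cdot Y$ reduces to $-tY^-$. The first term is the operator found in \cite{DK}. The second is required by the physical state conditions and is of the same order in $\epsilon$. For a single brane it is the only term, and it supplies the shift of $k^-$ by $m/t$ in $e^{ik\cdot Y}$.

The energy-momentum tensor is the symmetric traceless part of the matrix element of $W$ between $\psi^i_{-1/2}|k\rangle$ and $\psi^j_{-1/2}|k\rangle$. Its leading term has two fermionic vertices joined by the propagator $1/(2i\sin\pi\tau_{12})$. The symmetrized external legs give $2i\sin\pi\tau_{12}$, which cancels the propagator. One is left with a multiple of $\operatorname{Str}\bigl(e^{ik\cdot Y}[Y^i,Y^K][Y_K,Y^j]\bigr)$, where $\operatorname{Str}$ is the symmetrized trace, in agreement with \cite{OO}.

\section{Completeness of the couplings}

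We need one fact about classical Wilson loops, which is proved in the Appendix.

\medskip\noindent
\textbf{Lemma.} \emph{Let $\lambda$ be a cyclically symmetric $n$-linear form on $\mathbb C^d$, with $d\ge3$, and let}
\begin{equation}\label{F}
F=\int_{0<\tau_1<\cdots<\tau_n<1}d^n\tau\;\lambda\bigl(Q(\tau_1),\dots,Q(\tau_n)\bigr)
\end{equation}
\emph{with $Q$ as in \textup{(\ref{null})}. If $[\mu]F=0$ for all $t\neq0$, all $k^i$ and all $\mu$ with $\ell(\mu)\le n^2$, then $\lambda=0$.}
\medskip

Let $\mathcal C_n$ be the space of traces of length $n$, with no relations other than cyclicity. Truncate the couplings of all physical states with $\ell\le n^2$ at length $n$. They span a subspace of the finite dimensional space $\mathcal C_0\oplus\cdots\oplus\mathcal C_n$. Statement (B) says that this subspace is the whole space.

Suppose it is not. Then a nonzero linear functional $(\lambda_0,\dots,\lambda_n)$ annihilates all these couplings. It therefore annihilates every $\mathcal O_\mu$ with $\ell(\mu)\le n^2$, identically in $t$ and $k^i$. Let $m$ be the largest index with $\lambda_m\ne0$. We have $m>0$, because $\mathcal O_1$ starts with $\tr 1$.

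For a monomial $\mu$ with $q$ oscillators, consider the terms of degree $m-q$ in $(t,k^i)$. By (\ref{exact}), they come only from $\lambda_m$ acting on the displayed term of $\mathcal O_{\mu,m}$. The hypothesis of the Lemma therefore holds for the cyclic form
\begin{equation}
\lambda(a_1,\dots,a_m)=\lambda_m\bigl(\tr(Y\cdot a_1\cdots Y\cdot a_m)\bigr).
\end{equation}
Hence $\lambda_m=0$, a contradiction. Since $\ell\le n^2$ means $M\le2n/\sqrt{\alpha'}$, this proves (B). No zero-slope limit was taken, and $N$ did not enter.

We turn to (C). Here $N$ is arbitrarily large, so that the traces are independent and $\dim\mathcal C_n\ge10^n/n$. Let $d(\nu)$ be the number of states of level at most $\nu$ in the covariant chiral Fock space. For every $\beta>0$,
\begin{equation}
d(\nu)\le e^{\beta\nu}\prod_{m\ge1}\left(\frac{1+e^{-\beta(m-1/2)}}{1-e^{-\beta m}}\right)^{10}
\le\exp\Bigl(\beta\nu+\frac{5\pi^2}{2\beta}\Bigr).
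\end{equation}
The second inequality follows by bounding the sums of logarithms by integrals. Minimizing over $\beta$ gives $d(\nu)\le e^{\pi\sqrt{10\nu}}$.

By (\ref{tri}), a matrix element of $W_n$ between Fock basis states is a polynomial of degree at most $n$ in the ten components of $k$, with coefficients in $\mathcal C_n$. A state of mass $M$ has $\nu=\alpha'M^2/4+1/2$. The couplings of all NS-NS states of mass at most $M_n$ can therefore span $\mathcal C_n$ only if
\begin{equation}\label{count}
\binom{n+10}{10}\exp\Bigl(\pi\sqrt{10(\alpha'M_n^2+2)}\Bigr)\ge\frac{10^n}{n}.
\end{equation}
Taking logarithms gives (\ref{lower}).

Both conclusions survive if operators are identified modulo the equations of motion, that is, modulo field redefinitions. For (B) this is immediate. For (C), restrict $Y$ to a five dimensional complex subspace on which the metric vanishes. Every term of the equations of motion contains a pair of $Y$'s contracted with $\eta^{IJ}$, so these equations hold identically there. The traces of the five remaining matrices stay independent, and (\ref{lower}) holds with $\ln 5$ in place of $\ln10$.

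The Lemma also shows that closed strings determine the matrices. The terms of different lengths in (\ref{DKPS}) are separated by their degree in $(t,k^i)$. The DKPS couplings with $\ell\le n^2$ thus determine all traces of length at most $n$. For $N\times N$ matrices, traces of length at most $N^2$ generate all conjugation invariants, and Hermitian tuples with the same invariants are unitarily equivalent \cite{Procesi,Razmyslov}. \emph{A Hermitian configuration is therefore fixed, up to a gauge transformation, by its DKPS couplings to closed strings of mass at most $2N^2/\sqrt{\alpha'}$.}

\section{Relation to gauge theories on D$p$-branes}

On D$p$-branes with $0\le p\le7$, operators may also contain covariant derivatives. We use $a$ for the directions along the branes and $I$ for the Dirichlet directions. Put $Y_a=-2\pi i\alpha'D_a$, and count each $Y_a$ and each $Y^I$ as one unit of length. Now $\mathcal C_n$ denotes the local gauge invariant single-trace Lagrangians of length $n$, modulo total derivatives of such operators. We will show that \emph{statement \textup{(B)} holds for these Lagrangians with}
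\begin{equation}\label{Dp}
M\le\frac{6n}{\sqrt{\alpha'}} .
\end{equation}
The case $p=0$ covers velocity dependent deformations of the D0-brane quantum mechanics.

We take closed strings with $k^a=0$ and choose the $\pm$ directions among the complexified Dirichlet directions. The momenta are then complex, as they are for static on-shell fields in \cite{OO1}. Write the boundary coordinate as $x^a+\xi^a(\tau)$, where $x^a$ is the zero mode. By the method of images, $d\xi^a/d\tau$ is $2\pi\alpha'$ times $\alpha^a(\tau)$.

Expand the fields about $x^a$ in the Fock--Schwinger gauge. Each vertex is then gauge covariant. A bosonic vertex has as many oscillators as its length, while a fermionic vertex or a counterterm has fewer factors of $\alpha$ than its length. So (\ref{tri}) holds, with the classical Wilson loop as its leading term. Since $\xi^a$ is periodic, this loop equals the path-ordered exponential of $Y\cdot\alpha(\tau)$ with all ten components of $Y$, up to a total derivative. The reduction of Section 2 applies without change.

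The new difficulty is that we only have curves which close in the directions along the branes. Let $\mathfrak g$ be the free Lie algebra on the ten $Y$'s. Let $\mathfrak n$ be the ideal spanned by the Dirichlet components $Y^I$ and all commutators. The enveloping algebra $\mathcal A$ of $\mathfrak n$ is the algebra of local covariant fields, and $\bigoplus_n\mathcal C_n=\mathcal A/[\mathfrak g,\mathcal A]$. The holonomy of a curve that closes along the branes lies in $\exp\mathfrak n$.

As in Section 3, it suffices to show that a functional $\lambda$ on $\mathcal C_n$ vanishes if it annihilates the leading terms of all $\mathcal O_\mu$ with $\ell(\mu)\le9n^2$. Regard $\lambda$ as a functional on the part of $\mathcal A$ of length $n$, and extend it arbitrarily to all words of that length. Define $F$ by (\ref{F}) for the general null curve
\begin{equation}\label{sq}
(Q^+,Q^i,Q^-)=\bigl(y^2,\;yz^i,\;\tfrac12z^2\bigr),
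\end{equation}
where $y(\tau)$ and $z^i(\tau)$ are complex functions. Let $\bar Q=\int_0^1Q\,d\tau$. On curves with $\bar Q^a=0$, $F$ is invariant under all reparametrizations. Indeed, moving the base point conjugates the holonomy, and $\lambda$ annihilates $[\mathfrak g,\mathcal A]$.

Any curve with $\bar Q^+\ne0$ can be closed by the null rotation
\begin{equation}
\tilde z^a=z^a-\frac{\bar Q^a}{\bar Q^+}\,y ,
\end{equation}
which leaves $y$ and the other components of $z$ unchanged. The rotated $Q$ is linear in the original one and at most quadratic in $\bar Q^a/\bar Q^+$. Therefore
\begin{equation}
G[y,z]=(\bar Q^+)^{2n}\,F[y,\tilde z]
\end{equation}
is a sum of products of iterated integrals of total length $3n$. Splitting the product of integration regions into ordered regions writes it in the form (\ref{F}), with a $3n$-linear form $\lambda'$. This form is cyclic: its values can be read off from $G$ using $3n$ functions with disjoint supports, and $G$ is rotation invariant.

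For constant $y$, the null rotation only removes the zero modes of $z^a$. Our assumption then says that $[\mu]G=0$ for $\ell(\mu)\le(3n)^2$. The Lemma gives $\lambda'=0$. In particular, $F$ vanishes on every polygon with sides of the form (\ref{sq}), with $\bar Q^a=0$ and $\bar Q^+\ne0$. The last restriction is removed by adding a side in the $+$ direction and letting its length go to zero.

The vectors (\ref{sq}) form a complex cone that spans $\mathbb C^{10}$. Modulo terms of length greater than $n$, the holonomies of all such polygons form a subgroup of the nilpotent group $\exp\mathfrak g$ which maps onto its abelianization. Such a subgroup is the whole group. The polygons with $\bar Q^a=0$ thus give all of $\exp\mathfrak n$, whose linear span is $\mathcal A$. Hence $\lambda=0$, and (\ref{Dp}) follows.

Constant scalars already give at least $(9-p)^n/n$ independent operators of length $n$. The count (\ref{count}) then shows that linear growth of the mass is again necessary.

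\section{Bosonic string}

For the bosonic string we delete the worldsheet fermions, take $26$ dimensions, and replace $\frac12$ by $1$ in (\ref{shell}). Equations (\ref{exact}) and (\ref{DKPS}) are unchanged, and they now cover all DDF states. For $m=1$, the symmetric traceless part of (\ref{two}) is the bosonic energy-momentum tensor of \cite{OO}. We see that the same operator appears in the superstring at the first massive level.

The proof of (B) goes through with $M^2=4(\ell-1)/\alpha'$, the tachyon being included. The state count becomes $d(\nu)\le\exp\bigl(2\pi\sqrt{13\nu/3}\bigr)$, and $\dim\mathcal C_n\ge26^n/n$. The smallest mass $M_n$ for which (B) holds on D-instantons therefore obeys
\begin{equation}
\left(\frac{\ln26}{2\pi\sqrt{13/3}}-o(1)\right)n\;\le\;\sqrt{\alpha'}\,M_n\;\le\;2\sqrt{n^2-1}.
\end{equation}
The argument of Section 4 applies for $0\le p\le23$.

\appendix
\section{Wilson loops with finitely many harmonics}

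We prove the Lemma of Section 3. Put $\sigma=2\pi\tau$, and extend $F$ to the curves (\ref{sq}). Write $Z^0=y$ and $Z^i=z^i$. Then $F$ is a homogeneous polynomial of degree $2n$ in $Z$,
\begin{equation}
F=\int d^{2n}\sigma\;K_{A_1\cdots A_{2n}}(\sigma_1,\dots,\sigma_{2n})\,
Z^{A_1}(\sigma_1)\cdots Z^{A_{2n}}(\sigma_{2n}).
\end{equation}
We take $K$ symmetric under permutations of the \emph{slots} $(A_a,\sigma_a)$. Since $\lambda$ is cyclic, $K$ is a linear combination of terms of the following kind. The slots are grouped into $n$ pairs, each pair carries a delta function setting its two points equal, and the product is multiplied by the indicator function of one cyclic ordering of the pairs.

The Fourier coefficients
\begin{equation}
\widehat K_A(m)=\int d^{2n}\sigma\;K_A(\sigma)\,e^{i\sum_am_a\sigma_a}
\end{equation}
vanish unless $\sum_am_a=0$. For a set $S$ of slots, let $m(S)=\sum_{a\in S}m_a$. The level is $\ell(m)=\max_Sm(S)$.

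The curves (\ref{null}) are those with constant $y=\sqrt t$ and $z=x/\sqrt t$. The hypothesis therefore says that $\widehat K_A(m)=0$ if $\ell(m)\le n^2$ and $m_a=0$ in every slot with $A_a=0$. We remove the second restriction, and then the first.

\subsection{Reparametrizations}
The variation $\delta Z=\varepsilon Z'+\frac12\varepsilon'Z$ gives $\delta Q=(\varepsilon Q)'$, which leaves $F$ invariant. Taking $\varepsilon=e^{il\sigma}$, we obtain
\begin{equation}\label{ward}
\sum_a\Bigl(\bar m_a+\frac l2\Bigr)\widehat K_A(\bar m+le_a)=0
\end{equation}
for every integer vector $\bar m$, where $e_a$ is the unit vector of slot $a$.

We use induction on the number of slots with $A_a=0$ and $m_a\ne0$. Let $\ell(m)\le n^2$, and suppose that $A_1=0$ and $m_1=l\ne0$. Apply (\ref{ward}) with $\bar m=m-le_1$. By symmetry, each slot with $A_a=0$ and $\bar m_a=0$ contributes $\frac l2\widehat K_A(m)$, and slot $1$ is one of these.

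In every other term the mode $l$ has been added to another slot, and the number being inducted on has decreased. The level has not increased, because
\[
\max(m_a+l,0)\le\max(m_a,0)+\max(l,0).
\]
Those terms vanish by induction. Hence
\begin{equation}\label{low}
\widehat K_A(m)=0\qquad\text{for all $A$ and all $m$ with }\ell(m)\le n^2 .
\end{equation}

\subsection{A recursion relation}
For a nonempty proper subset $S$ of the slots, define
\begin{equation}
\partial_S=\sum_{a\in S}\frac{\partial}{\partial\sigma_a},\qquad
\Pi_S=\prod_{a\in S,\;b\notin S}\bigl(1-e^{-i(\sigma_a-\sigma_b)}\bigr)^2 .
\end{equation}
We claim that $\Pi_S\,\partial_SK=0$.

Consider one term $\kappa$ of $K$. If it pairs some $a\in S$ with some $b\notin S$, then $g=1-e^{-i(\sigma_a-\sigma_b)}$ obeys $g\kappa=0$. It follows that
\[
g^2\partial_S\kappa=\partial_S(g^2\kappa)-2(\partial_Sg)\,g\kappa=0 .
\]
If no pair is split, $\partial_S$ acts only on the indicator function. The result is a measure supported where a pair in $S$ meets a pair outside $S$, and $\Pi_S$ vanishes there. This proves the claim.

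In Fourier space the claim says that $m(S)\widehat K_A(m)$ is a linear combination of the $\widehat K_A(m')$ with
\begin{equation}\label{shift}
m'=m-\sum_{a\in S,\;b\notin S}c_{ab}(e_a-e_b),\qquad c_{ab}\in\{0,1,2\},
\end{equation}
where the $c_{ab}$ are not all zero.

\subsection{Reduction to low levels}
We now show that this recursion terminates. The argument is modelled on the reduction of weights into a zonotope used by \v{S}penko and Van den Bergh \cite{SvdB}. For $\sum_a m_a=0$, set
\begin{equation}
f(S)=|S|\,(2n-|S|),\qquad \rho(m)=\max_S\frac{m(S)}{f(S)},
\end{equation}
with the maximum over nonempty proper subsets. If $\rho(m)\le1$, then $\ell(m)\le\max_Sf(S)=n^2$, and (\ref{low}) applies.

Suppose that $\rho=\rho(m)>1$, and choose $S$ attaining the maximum. Then $m(S)\ne0$, so the recursion expresses $\widehat K_A(m)$ through the $\widehat K_A(m')$. For any subset $S'$, let $w=|S\setminus S'|\,|S'\setminus S|$. Direct counting gives
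\[
f(S\cup S')+f(S\cap S')=f(S)+f(S')-2w .
\]
Using this and (\ref{shift}), we find
\begin{align}
m(S')&=m(S\cup S')+m(S\cap S')-m(S)\le\rho\,\bigl(f(S')-2w\bigr),\\
m'(S')&\le m(S')+2w\le\rho f(S')-2(\rho-1)w .\label{ineq}
\end{align}
Thus $\rho(m')\le\rho$.

If $m'(S')=\rho f(S')$, then (\ref{ineq}) forces $w=0$ and $m(S')=\rho f(S')$. On the other hand, $m'(S)<m(S)=\rho f(S)$. So either $\rho(m')<\rho$, or the maximum $\rho$ is attained on strictly fewer subsets for $m'$ than for $m$. There are finitely many integer vectors with vanishing sum and with $\rho$ below a given value. Repeating the step therefore reaches $\rho\le1$ after finitely many iterations. We conclude that $K=0$.

Finally, choose smooth real functions $g_1,\dots,g_n$ with disjoint supports in increasing order and with $\int g_j^2\,d\tau=1$. Put $Z=\sum_js_jg_jZ_j$ with constant vectors $Z_j$. The coefficient of $s_1^2\cdots s_n^2$ in $F$ is $\lambda(Q_1,\dots,Q_n)$, where $Q_j$ is the vector (\ref{sq}) built from $Z_j$. These vectors span $\mathbb C^d$, so $\lambda=0$.

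\end{document}
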